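\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,tikz-cd,parskip}
\usepackage{hyperref}

\newcommand{\G}{\mathbf{G}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\Fp}{\mathbf{F}_p}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\sU}{\mathsf{U}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\Oh}{\widehat{O}}
\newcommand{\ul}{\underline}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\nv}{\mathrm{nv}}
\newcommand{\gl}{\mathrm{gl}}
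\newcommand{\Glo}{\mathrm{Glo}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\CAlg}{\mathrm{CAlg}}
\newcommand{\CMon}{\mathrm{CMon}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Span}{\mathrm{Span}}
\newcommand{\LocSys}{\mathrm{LocSys}}
\newcommand{\PDiv}{\bP\mathrm{Div}^{\mathrm{or}}}
\newcommand{\iHom}{\underline{\mathrm{Hom}}}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator*{\colim}{colim}

\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{con}[equation]{Construction}
\theoremstyle{remark}
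\newtheorem{ex}[equation]{Example}

\begin{document}
\title{Rigidity and a converse for tempered ambidexterity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Balderrama, Davies, and Linskens refined the tempered cohomology theory of an oriented $\bP$-divisible group to a $\pi$-ambidextrous global $\mathbf{E}_\infty$ ring, and showed that morphisms of oriented $\bP$-divisible groups respect certain transfers. We prove the optimal form of their theorem. For a \emph{preoriented} $\bP$-divisible group over an arbitrary $\mathbf{E}_\infty$ ring, the space of $\pi$-ambidextrous refinements is contractible if the preorientation is an orientation, and is empty otherwise. For each morphism of oriented $\bP$-divisible groups, we determine the largest class of transfers with which it is compatible, and show that the compatibility is unique. This class can be strictly larger than the one previously known. In particular, oriented $\bP$-divisible groups over affine bases, with Cartesian morphisms, form the opposite of an explicit full subcategory of $\pi$-ambidextrous global $\mathbf{E}_\infty$ rings.
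\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

A homomorphism $f\colon K\to H$ of finite groups gives a restriction $f^*\colon RU(H)\to RU(K)$ and an induction $f_!\colon RU(K)\to RU(H)$ of representation rings. Both come from equivariant $K$-theory, which is the tempered cohomology theory, in Lurie's sense \cite{EC3}, of the oriented $\bP$-divisible group $\mu_{\bP^\infty}$ over $KU$. Lurie's ambidexterity theorem supplies such transfers for every oriented $\bP$-divisible group, along every relatively $\pi$-finite map.

Balderrama, Davies, and Linskens \cite{BDL} organize these transfers into a \emph{$\pi$-ambidextrous global $\mathbf{E}_\infty$ ring}; over an affine base see also Ben-Moshe \cite{BM}. The main theorem \cite[Th.A]{BDL} provides, for each set $S$ of primes, a functor
\[
(\PDiv_{S\nmid})^\op\to\CAlg(\Sp^\gl_{S\perp\pi}).
\]
Morphisms in the source are fiberwise isomorphisms at the primes outside $S$, and objects of the target have transfers along the maps which are \emph{away from $S$}.

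Three questions remain. Is the orientation necessary? Are the transfers, with their coherences, a choice? Which transfers does a given morphism really respect? This article answers all three.

\subsection{Orientations and ambidexterity}

Let $\Glo$ be the category of classifying spaces $\B H$ of finite abelian groups, and let $\cP$ be its category of presheaves, the \emph{global spaces}. We regard the category $\cS_\pi$ of $\pi$-finite spaces as a full subcategory of $\cP$ by the restricted Yoneda embedding. A map in $\cP$ is \emph{relatively $\pi$-finite} if its base change to each $T\in\Glo$ is a $\pi$-finite space.

\begin{defn}
A \emph{transfer class} is a wide subcategory $\cQ\subset\cP$ of relatively $\pi$-finite maps which is closed under base change and diagonals, and which contains a map as soon as it contains its base changes to all $T\in\Glo$.
\end{defn}

These are the local classes generated by the inductible subcategories of $\cS_\pi$ in \cite[\S2.1]{BDL}. The largest is denoted $\pi$. We write $\cF\subset\cG\subset\pi$ for the classes of maps with $0$-truncated and $1$-truncated fibers. Thus $\cG$ is generated by all functors of finite groupoids. The class $\cF$ is generated by the faithful ones, and leads to Schwede's global spectra for finite abelian groups \cite{Lenz}.

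A \emph{naive ring} is a functor $R\colon\Glo^\op\to\CAlg$, extended to $\cP$ by limits. A \emph{$\cQ$-ambidextrous ring}, or object of $\CAlg(\Sp^\gl_\cQ)$, is a lax symmetric monoidal functor $E\colon\Span_\cQ(\cP)\to\Sp$ whose restriction to $\cP^\op$ preserves limits \cite[\S2.2]{BDL}. This restriction is a naive ring $\sU E$. A \emph{$\cQ$-refinement} of $R$ is a $\cQ$-ambidextrous ring $E$ with an equivalence $R\simeq\sU E$.

A preoriented $\bP$-divisible group $\G$ over an $\mathbf{E}_\infty$ ring $A$ has a tempered cohomology theory $A_\G$, which is a naive ring.

\begin{mainthm}\label{thm:A}
Let $\G$ be a preoriented $\bP$-divisible group over an $\mathbf{E}_\infty$ ring $A$, and let $\cQ$ be a transfer class.
\begin{enumerate}
\item If $\G$ is oriented, then the space of $\cQ$-refinements of $A_\G$ is contractible.
\item If $\G$ is not oriented and $\cG\subset\cQ$, then this space is empty.
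\end{enumerate}
\end{mainthm}

We write $\ul A_\G$ for the refinement in (1), whose existence is due to \cite{BDL}. Part (2) is a converse to tempered ambidexterity. It makes no finiteness or periodicity assumption on $A$, no assumption on the dimension of $\G$, and no assumption that the refinement survives base change. The next example shows that it needs nonabelian groups.

\begin{ex}
Let $\cQ$ be generated by all functors between finite groupoids with abelian isotropy. Representation rings define a lax symmetric monoidal functor from spans of such groupoids to abelian groups. Passing to Eilenberg--Mac Lane spectra and Kan extending as in \cite[\S\S2.1--2.2]{BDL} gives a $\cQ$-refinement of $\B H\mapsto RU(H)$. This naive ring is the tempered theory of $\mu_{\bP^\infty}$ over $\Z$ with the null preorientation, which is not an orientation.
\end{ex}

\subsection{The transfers respected by a morphism}

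Let $\G$ and $\G'$ be oriented $\bP$-divisible groups over $A$ and $A'$. A morphism $\alpha\colon\G'\to\G$ is the same as a map $A_\G\to A'_{\G'}$ of naive rings \cite[\S4.1]{BDL}. It consists of a map $A\to A'$ and an oriented homomorphism $\G'\to\G_{A'}$. Call $\alpha$ \emph{bijective at $p$} if $\G'_{(p)}\to(\G_{A'})_{(p)}$ is an equivalence, and \emph{injective at $p$} if $\G'[p]\to\G_{A'}[p]$ has trivial kernel.

Let $\cL_p$ be the $p$-adic free loop space functor. As in \cite[\S4.3]{BDL}, a relatively $\pi$-finite map $q\colon Y\to X$ is \emph{away from $p$} if $\cL_pY\to Y\times_X\cL_pX$ is an equivalence. We say that $q$ has \emph{$p'$-fibers} if the groups $\pi_nF$, for $n\geq1$ and $F$ a fiber of $q$, have order prime to $p$ at all basepoints. The second condition is weaker than the first. For example, $*\to\B C_p$ has $p'$-fibers but is not away from $p$.

\begin{defn}
Let $\cQ_\alpha$ be the transfer class of relatively $\pi$-finite maps which
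\begin{enumerate}
\item are away from $p$ whenever $\alpha$ is not injective at $p$;
\item have $p'$-fibers whenever $\alpha$ is not bijective at $p$.
\end{enumerate}
\end{defn}

\begin{mainthm}\label{thm:B}
For every transfer class $\cQ$, the forgetful map
\[
\Map_{\CAlg(\Sp^\gl_\cQ)}(\ul A_\G,\ul{A'}_{\G'})\to\Map_{\PDiv}(\G',\G)
\]
is the inclusion of the path components of those $\alpha$ for which $\cQ\subset\cQ_\alpha$.
\end{mainthm}

Write $\PDiv_{\cQ,\mathrm{aff}}$ for the category of oriented $\bP$-divisible groups over affine bases and morphisms $\alpha$ with $\cQ\subset\cQ_\alpha$. For $\cQ=S{\perp}\pi$, these are the morphisms which are bijective at all primes outside $S$. For $\cQ=\cG$ or $\pi$ they are the Cartesian morphisms, and for $\cQ=\cF$ they are the morphisms which are injective at every prime.

\begin{maincor}\label{cor:C}
The assignment $\G\mapsto\ul A_\G$ is a fully faithful functor
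\[
(\PDiv_{\cQ,\mathrm{aff}})^\op\to\CAlg(\Sp^\gl_\cQ).
\]
If $\cG\subset\cQ$, then its essential image consists of all $E$ for which $H\mapsto\Spec E(\B\widehat H)$ is a $\bP$-divisible group.
\end{maincor}

In particular, the functor of \cite[Th.A]{BDL} is fully faithful over affine bases. Over a general base, global sections can lose information, so we state uniqueness for sheaves. Define $\PDiv_\cQ$ by imposing the condition $\cQ\subset\cQ_\alpha$ affine locally on the base stack.

\begin{maincor}\label{cor:D}
The functor of Corollary~\ref{cor:C} extends by flat descent to $(\PDiv_\cQ)^\op$. If $\G$ is a preoriented $\bP$-divisible group over a stack $\mathsf M$, then the space of lifts of its sheaf of tempered theories to a sheaf of $\cQ$-ambidextrous rings is contractible when $\G$ is oriented, and is empty when $\G$ is not oriented and $\cG\subset\cQ$.
\end{maincor}

\begin{ex}
The inclusion $\alpha\colon\mu_{\bP^\infty}\to\mu_{\bP^\infty}\oplus\ul{\QQ/\Z}$ over $KU$ induces restriction from the $K$-theory of the formal loop space of $X$ to the $K$-theory of $X$. It is not bijective at any prime. So \cite[Th.A]{BDL} applies only when $S$ contains every prime, and then covers no transfer from a proper subgroup of an abelian group. Here $\cQ_\alpha=\cF$, so $\alpha$ induces a unique map of genuine global rings. In general, $\cQ_\alpha$ is strictly larger than the best class given by \cite{BDL} exactly when $\alpha$ is injective but not bijective at some prime.
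\end{ex}

\begin{ex}
The Adams operation $\psi^\ell\colon KU\to KU[1/\ell]$, together with multiplication by $\ell$ on $\mu_{\bP^\infty}$, is a morphism $\alpha$ which is bijective at primes not dividing $\ell$ and is not injective at the others. Hence the class of transfers found for it in \cite{BDL} cannot be enlarged, and the ambidextrous lift of $\alpha$ constructed there is the only one.
\end{ex}

\subsection{Earlier work and methods}

The work closest to Corollary~\ref{cor:C} is that of Linskens, Meier, and Neugebauer \cite{LMN}. Working with abelian compact Lie groups, they identify a large class of global $\mathbf{E}_\infty$ rings with affine oriented \emph{curval pals} and monic morphisms. They deduce a uniqueness theorem for global $K$-theory. The case $\cQ=\cF$ of Theorem~\ref{thm:B} is a finite group counterpart of their classification. Their input is the values of a theory on tori, and their transfers are along faithful maps. We use only finite groups, and allow every transfer class. A partial converse to \cite[Th.A]{BDL}, concerning exactness of functors between tempered local systems for the classes $S{\perp}\pi$, is proved in \cite[\S4.5]{BDL}. We borrow its reduction to colattices.

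Our uniqueness statements rest on Lurie's ambidexterity theorem and on the universal property of parametrized commutative monoids due to Cnossen, Lenz, and Linskens \cite{CLL}. We obtain $\ul A_\G$ as a localization of the free ambidextrous ring on $A_\G$. For faithful transfers, related descriptions of tempered local systems were given by Gepner, Linskens, and Pol \cite{GLP} and by Konovalov and Prikhodko \cite{KP}.

The converse is proved by other means. A $\cG$-refinement makes the cohomology of $H\wr C_p$ dualizable over $\B C_p$, and we exploit this by comparing its geometric fixed points with its Tate construction. This step is modelled on the relation between power operations and isogenies found by Ando and Strickland \cite{Ando,Str}. It rules out characteristic $p$, from which we deduce an Atiyah--Segal theorem and then complex periodicity.

\subsection*{Outline}
\begin{itemize}
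\item In \S\ref{sec:loc}, we give a criterion for a naive ring, or a map of naive rings, to have a unique refinement.
\item In \S\ref{sec:mor}, we apply it to prove Theorem~\ref{thm:A}(1) and Theorem~\ref{thm:B}.
\item In \S\ref{sec:conv}, we prove Theorem~\ref{thm:A}(2) and deduce the corollaries.
\end{itemize}
Throughout, categories are $\infty$-categories. We write $\B H$ for the global classifying space of a finite group, and $BH$ for its ordinary classifying space, viewed as a constant presheaf.

\section{Transfers from semiadditive localizations}\label{sec:loc}

Fix a transfer class $\cQ$. This section is formal. After recollections in \S\ref{ssec:rec}, we show in \S\ref{ssec:uniq} that a naive ring has a unique refinement if it lies in a $\cQ$-semiadditive localization of its modules. In \S\ref{ssec:glue}, we treat maps by placing two rings in one such localization.

\subsection{Recollections on parametrized semiadditivity}\label{ssec:rec}

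A \emph{global category} is a limit preserving functor $\cD\colon\cP^\op\to\mathrm{Cat}$. Suppose that its restriction functors have adjoints $f_!\dashv f^*\dashv f_*$ satisfying base change. Ambidexterity of a truncated map $q\colon Y\to X$ is defined by induction on its truncation level \cite{HL,CLL}. Equivalences are ambidextrous. If the diagonal $\Delta$ of $q$ is ambidextrous, with unit $\mu_\Delta\colon\id\to\Delta_!\Delta^*$, one forms
\[
\nu_q\colon q^*q_!\simeq\pr_{1!}\pr_2^*\xrightarrow{\mu_\Delta}\pr_{1!}\Delta_!\Delta^*\pr_2^*\simeq\id.
\]
Its adjoint is the norm $q_!\to q_*$. The map $q$ is \emph{ambidextrous} if $\nu_q$ is the counit of an adjunction $q^*\dashv q_!$, and likewise for each base change of $q$. We then write $\mu_q$ for the unit. The global category $\cD$ is \emph{$\cQ$-semiadditive} if all truncated maps in $\cQ$ are ambidextrous.

\begin{lemma}\label{lem:norm}
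Let $\Psi$ be a functor of such global categories, possibly defined only over a slice of $\cP$, which commutes with all $f_!$. Then $\Psi$ carries $\nu_q$ to $\nu_q$ and $\mu_q$ to $\mu_q$, whenever these are defined on both sides.
\end{lemma}
\begin{proof}
Induct on the truncation level. The map $\nu_q$ is built from base change and $\mu_\Delta$, and a counit determines its unit.
\end{proof}

Let $\Sp_\cQ(X)$ be the category of functors $\Span_\cQ(\cP_{/X})\to\Sp$ which preserve limits in the backward maps, so that $\Sp_\cQ(*)=\Sp^\gl_\cQ$. Let $\Sp_\nv(X)=\Fun((\Glo_{/X})^\op,\Sp)$. These are presentable global categories, with $(f_*M)(Z)=M(Z\times_XY)$ for $f\colon Y\to X$. The forgetful functor $\sU\colon\Sp_\cQ\to\Sp_\nv$ is conservative, preserves limits, and commutes with $f^*$ and $f_*$.

For a global category $\cD$ with $\cQ$-limits, let $\CMon^\cQ(\cD)$ be the global category of $\cQ$-limit preserving functors from the parametrized span category $\ul{\Span}(\cQ)$ to $\cD$.

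\begin{theorem}[{\cite[Ths.A--C]{CLL}}]\label{thm:CLL}
The evaluation $\CMon^\cQ(\cD)\to\cD$ is terminal among $\cQ$-limit preserving functors from a $\cQ$-semiadditive global category to $\cD$. In particular, it is an equivalence if $\cD$ is $\cQ$-semiadditive. For $\cD=\Sp_\nv$, it is equivalent to $\sU$.
\end{theorem}

\begin{con}
For $X\in\cS_\pi$, the category $\Sp_\cQ(X)$ is a symmetric monoidal localization of $\Fun(\Span_\cQ((\cS_\pi)_{/X}),\Sp)$ under Day convolution. This is \cite[\S2.2]{BDL}, applied over $X$. On span categories, pullback along $f$ is symmetric monoidal and is left adjoint to composition with $f$. Thus $f^*$ is left Kan extension along a symmetric monoidal functor. Extending by limits makes $\Sp_\cQ$ a symmetric monoidal global category. Left Kan extension from the backward maps gives a symmetric monoidal left adjoint $\sF\colon\Sp_\nv\to\Sp_\cQ$ to $\sU$.

We have $\sU\iHom(\sF M,N)\simeq\iHom(M,\sU N)$, and the objects $\sF M$ generate under colimits. Therefore $f^*$ commutes with internal homs in $\Sp_\cQ$, as it does in $\Sp_\nv$. Equivalently, $f_!$ satisfies the projection formula.

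For a naive ring $R$ and a $\cQ$-ambidextrous ring $E$, define global categories
\[
\cM_R(X)=\Mod_R(\Sp_\nv(X)),\qquad\Mod_E(X)=\Mod_E(\Sp_\cQ(X)).
\]
The forgetful functor $\Mod_E\to\Sp_\cQ$ is conservative and commutes with $f_!$ and $f_*$. So $\Mod_E$ is $\cQ$-semiadditive by Lemma~\ref{lem:norm}.
\end{con}

\subsection{Uniqueness of refinements}\label{ssec:uniq}

\begin{defn}
A \emph{localization} $\cD\subset\cM_R$ is a family of full stable subcategories $\cD(X)\subset\cM_R(X)$, each the image of an accessible localization functor $L$, which is preserved by all $f^*$ and $f_*$.
\end{defn}

Every $M\in\cM_R(X)$ is the limit of the objects $f_*f^*M$ for $f\colon T\to X$ with $T\in\Glo$, so $\cD$ is a global category. The objects $f_!\one$ generate $\cM_R(X)$ and satisfy $\iHom(f_!\one,-)\simeq f_*f^*$, so $L$ is a symmetric monoidal localization. By adjunction, $f^*$ and $f_!$ preserve $L$-equivalences. Hence $\cD$ has left adjoints $Lf_!$ satisfying base change and the projection formula, and $L$ commutes with $f^*$ and $f_!$.

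\begin{prop}\label{prop:unique}
Let $\cD\subset\cM_R$ be a $\cQ$-semiadditive localization with $R\in\cD(*)$. Then the space of $\cQ$-refinements $E$ of $R$ is contractible. Moreover, let $E'$ be a $\cQ$-ambidextrous ring and $\phi\colon R\to\sU E'$ a map of naive rings such that $\sU E'\in\cD(*)$. Then the space of lifts of $\phi$ to a map $E\to E'$ is contractible.
\end{prop}

The proof uses the following identification.

\begin{lemma}\label{lem:cmon}
There is an equivalence $\Mod_{\sF R}\simeq\CMon^\cQ(\cM_R)$ over $\cM_R$.
\end{lemma}
\begin{proof}
Consider the square of global categories
\[
\begin{tikzcd}
\Mod_{\sF R}\ar[r,"\sU"]\ar[d]&\cM_R\ar[d]\\
\Sp_\cQ\ar[r,"\sU"]&\Sp_\nv.
\end{tikzcd}
\]
The vertical functors are conservative and have global right adjoints $\iHom(\sF R,-)$ and $\iHom(R,-)$. These commute with $\sU$. All of these functors preserve fiberwise limits and $\cQ$-limits.

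Apply the $2$-functor $\CMon^\cQ$. The vertical functors remain conservative limit preserving left adjoints, and so are fiberwise comonadic. Their right adjoints still commute with the horizontal functors. The bottom functor becomes an equivalence by Theorem~\ref{thm:CLL}. So does the top one, by the dual of \cite[Cor.4.7.3.16]{HA}. Finally, $\CMon^\cQ(\Mod_{\sF R})\simeq\Mod_{\sF R}$ by semiadditivity.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:unique}]
Every object of $\ul{\Span}(\cQ)$ is a $\cQ$-limit of the point. So $\CMon^\cQ(\cD)$ is the preimage of $\cD$ in $\CMon^\cQ(\cM_R)$. Let $\mathcal N\subset\Mod_{\sF R}(*)$ be the preimage of $\cD(*)$ under $\sU$. Lemma~\ref{lem:cmon} and Theorem~\ref{thm:CLL} show that $\sU\colon\mathcal N\to\cD(*)$ is an equivalence.

The subcategory $\mathcal N$ is accessible and closed under limits. It is closed under $\iHom(\sF M,-)$ for $M\in\cM_R(*)$, hence under all internal homs. It is therefore a symmetric monoidal localization. Let $E$ be the localization of $\sF R$. This is the initial commutative $\sF R$-algebra in $\mathcal N$. In other words, it is initial among pairs $(E',\phi)$ as in the statement.

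The map $R\to\sU E$ is the unit of an adjunction whose right adjoint $\mathcal N\to\cM_R(*)$ is fully faithful with $R$ in its image. So it is an equivalence. Any other refinement receives a map from $E$ under $R$, which is an equivalence because $\sU$ is conservative. Thus the refinements are exactly the initial objects.
\end{proof}

\subsection{Maps of naive rings}\label{ssec:glue}

\begin{prop}\label{prop:glue}
Let $\phi\colon R\to R'$ be a map of naive rings. Suppose that $R$ and $R'$ lie in $\cQ$-semiadditive localizations $\cD\subset\cM_R$ and $\cD'\subset\cM_{R'}$. Suppose also that
\begin{equation}\label{eq:bc}
R'(T)\otimes_{R(T)}R(Y)\to R'(Y)
\end{equation}
is an equivalence for every $Y\to T$ in $\cQ$ with $T\in\Glo$. Then the space of lifts of $\phi$ to a map of $\cQ$-refinements is contractible.
\end{prop}
\begin{proof}
By Proposition~\ref{prop:unique}, it suffices to find a $\cQ$-semiadditive localization of $\cM_R$ containing both $R$ and $R'$. Consider
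\[
\Psi=\bigl(L,\ L'(R'\otimes_R-)\bigr)\colon\cM_R\to\cD\times\cD'.
\]
It is symmetric monoidal, preserves colimits, and commutes with $f^*$ and $f_!$. The right orthogonal $\cE$ of its kernel is therefore a localization. It contains the image of the right adjoint of $\Psi$, so contains $R$ and $R'$. The induced functor $\Psi\colon\cE\to\cD\times\cD'$ has the same properties and is conservative.

For $q\colon Y\to X$ in $\cQ$, the comparison map $\Psi(q_*\one)\to q_*\one$ is an equivalence. In the first factor this holds because $q_*\one$ lies in $\cD(X)$. In the second it holds before applying $L'$, as the value of $R'\otimes_Rq_*\one\to q_*\one$ at $T\to X$ is the map \eqref{eq:bc} for $T\times_XY\to T$.

We show by induction that truncated maps $q$ in $\cQ$ are ambidextrous for $\cE$. As in \cite[\S5.1]{HL} and \cite[\S2.3]{CSY}, the point is to test at the unit. Assume that the diagonal of $q$ is ambidextrous. By Lemma~\ref{lem:norm}, the composite
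\[
q_!\one\simeq\Psi(q_!\one)\to\Psi(q_*\one)\simeq q_*\one
\]
induced by the norm of $\cE$ is the norm of $\cD\times\cD'$. So the norm $q_!\one\to q_*\one$ of $\cE$ is an equivalence. Tensoring with $\one\to q_*\one\simeq q_!\one$ defines a transformation $\mu\colon\id\to q_!q^*$ on $\cE(X)$.

By construction, $\Psi$ takes $\mu$ to $\mu_q$ at the unit object. In $\cD\times\cD'$, the value of $\mu_q$ at $M$ is its value at $\one$ tensored with $M$, by Lemma~\ref{lem:norm} applied to $-\otimes M$. Hence $\Psi$ takes the two triangle composites of $(\mu,\nu_q)$ to those of $(\mu_q,\nu_q)$, which are equivalences. By conservativity they are equivalences in $\cE$, so $\nu_q$ is a counit. The same argument applies to each base change of $q$.
\end{proof}

\section{Morphisms of oriented \texorpdfstring{$\bP$}{P}-divisible groups}\label{sec:mor}

We now determine when \eqref{eq:bc} is an equivalence for tempered theories, and show that this condition is also necessary. In \S\ref{ssec:pdiv} we reduce to maps of colattices, which are analyzed in \S\ref{ssec:colat}. Theorem~\ref{thm:B} is proved in \S\ref{ssec:proofB}.

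\subsection{Recollections on tempered cohomology}\label{ssec:pdiv}

Let $\G$ be a preoriented $\bP$-divisible group over $A$, and put $R=A_\G$. Two consequences of the definition will be used repeatedly. If $T'\to T$ in $\Glo$ is surjective on $\pi_1$, then $R(T')$ is a finite projective $R(T)$-algebra, and $R$ takes all pullbacks of this map in $\Glo$ to pushouts. If it is injective on $\pi_1$, then $\pi_0R(T)\to\pi_0R(T')$ is surjective.

A \emph{colattice} $\Lambda$ is a torsion abelian group whose $p$-primary parts are finite sums of copies of $\QQ_p/\Z_p$. Its formal loop functor $\cL^\Lambda$ is covariant in $\Lambda$ and left exact, and $\cL^{\Lambda\oplus\Lambda'}\simeq\cL^\Lambda\cL^{\Lambda'}$. It takes a $\pi$-finite space $X$ to the $\pi$-finite space
\[
\cL^\Lambda X=\colim_{H\subset\Lambda\text{ finite}}\Map(B\widehat H,X);
\]
see \cite[\S3.4]{EC3}. By definition, $\cL_p=\cL^{\QQ_p/\Z_p}$.

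\begin{theorem}[Lurie]\label{thm:lurie}
Let $\G$ be an oriented $\bP$-divisible group over $A$.
\begin{enumerate}
\item Tempered local systems form a $\pi$-semiadditive localization $\LocSys_\G\subset\cM_{A_\G}$ containing $A_\G$ \textup{\cite[\S5.2, \S7.1, Th.7.2.10]{EC3}}.
\item For an $A$-algebra $B$ and $X\in\cS_\pi$, the map $B\otimes_AA_\G(X)\to B_\G(X)$ is an equivalence \textup{\cite[Th.4.7.1]{EC3}}.
\item There is an equivalence $A_{\G\oplus\ul\Lambda}(X)\simeq A_\G(\cL^\Lambda X)$, natural in $X$ and in the colattice $\Lambda$ \textup{\cite[\S4.3]{EC3}}.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:A}(1)]
Combine Theorem~\ref{thm:lurie}(1) with Proposition~\ref{prop:unique}.
\end{proof}

In particular, the $\cQ$-refinement of $A_\G$ is the restriction of its $\pi$-refinement.

Call a morphism \emph{split} if it has the form $\id\oplus\lambda\colon\G_0\oplus\ul\Lambda'\to\G_0\oplus\ul\Lambda$ over a nonzero ring, for a map $\lambda$ of colattices. Such a morphism is injective or bijective at $p$ exactly when the $p$-primary part $\lambda_p$ is injective or bijective.

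\begin{lemma}\label{lem:split}
Let $\alpha\colon\G'\to\G$ be a morphism of oriented $\bP$-divisible groups over a fixed ring $A$. There is a family of $A$-algebras $B$ over which $\alpha$ is split, such that the functors $B\otimes_A-$ are jointly conservative. Moreover, $\alpha$ is injective, respectively bijective, at $p$ if and only if it is so over each $B$.
\end{lemma}
\begin{proof}
We follow \cite[\S4.5]{BDL}. We may assume that $\pi_0A$ is local, so that all heights are constant. Then $A$ is rational or $E(n)$-local at some prime \cite[\S2.5]{EC3}. In the second case, $A\otimes\QQ$ and the algebras $L_{K(i)}A$ for $1\leq i\leq n$ form a jointly conservative family. So we may assume that $A$ is rational or $K(i)$-local.

Let $\G_0$ be zero in the first case, and the Quillen $p$-divisible group in the second. The orientations embed $\G_0$ in $\G'$ and $\G$, compatibly with $\alpha$ and with \'etale quotients \cite[\S\S2.4--2.5]{EC3}. After a faithfully flat extension, both quotients are constant and $\G\simeq\G_0\oplus\ul\Lambda$ \cite[Pr.2.7.15]{EC3}. After localizing at a prime ideal, the map of quotients comes from some $\lambda\colon\Lambda'\to\Lambda$. Then $\G'\simeq\G\times_{\ul\Lambda}\ul\Lambda'$, so $\alpha$ is split.

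For the last claim, each condition asserts that certain maps of $A$-modules, compatible with base change, are equivalences.
\end{proof}

The following consequence of Frobenius reciprocity does not require an orientation. We write $\int_X$ for the transfer along $X\to*$.

\begin{lemma}\label{lem:frob}
Let $\G$ be preoriented, let $E$ be a $\cG$-refinement of $R=A_\G$, and let $T\in\Glo$. The pairing $(u,v)\mapsto\int_Tuv$ on $\pi_0R(T)$ is nondegenerate. For every $E$-module $M$, the map $R(T)\otimes_AM(*)\to M(T)$ is an equivalence.
\end{lemma}
\begin{proof}
Write $\Delta_!(1)=\sum a_i\otimes b_i$ in $\pi_0R(T\times T)=\pi_0R(T)\otimes_{\pi_0A}\pi_0R(T)$. For $m\in\pi_*M(T)$, Frobenius reciprocity and base change give
\[
m=\pr_{1!}\Delta_!\Delta^*\pr_2^*m=\pr_{1!}\bigl(\Delta_!(1)\cdot\pr_2^*m\bigr)=\sum a_i\int_Tb_im.
\]
For $M=E$, this proves nondegeneracy. It also shows that $m\mapsto\sum a_i\otimes\int_Tb_im$ is a right inverse to the stated map on homotopy groups. It is a left inverse by the same identity for $M=E$.
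\end{proof}

\subsection{Maps of colattices}\label{ssec:colat}

For a map $\lambda\colon\Lambda'\to\Lambda$ of colattices and a map $q\colon Y\to X$ of $\pi$-finite spaces, write
\[
\kappa_{\lambda,q}\colon\cL^{\Lambda'}Y\to\cL^\Lambda Y\times_{\cL^\Lambda X}\cL^{\Lambda'}X.
\]

\begin{prop}\label{prop:colat}
The map $\kappa_{\lambda,q}$ is an equivalence if and only if $q$ is away from $p$ whenever $\lambda_p$ is not injective, and has $p'$-fibers whenever $\lambda_p$ is not bijective.
\end{prop}
\begin{proof}
Fix $q$, and let $W$ be the class of $\lambda$ for which $\kappa_{\lambda,q}$ is an equivalence. It is closed under retracts and composition. By pasting of pullbacks, if $\lambda_2$ and $\lambda_2\lambda_1$ are in $W$, then so is $\lambda_1$. By left exactness of $\cL^{\Lambda_0}$, it is closed under $\id_{\Lambda_0}\oplus-$, hence under finite sums. Put $P=\QQ_p/\Z_p$. We examine three kinds of maps.

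(1) The map $P\to0$ is in $W$ if and only if $q$ is away from $p$, by definition.

(2) For $k\geq1$, the map $p^k\colon P\to P$ is in $W$ if and only if $q$ is away from $p$. One direction follows from (1) by pasting. For the other, $p^k$ acts nilpotently on each finite subgroup of $P$. So the colimit of $\cL_pY$ under iteration of $p^k$ is $Y$, and likewise for $X$. Filtered colimits commute with pullbacks, so $p^k\in W$ implies that $P\to0$ is in $W$.

(3) The map $0\to P$ is in $W$ if and only if $F\to\cL_pF$ is an equivalence for each fiber $F$ of $q$. We claim that this means that $q$ has $p'$-fibers. If it does, then $F\simeq\Map(B\Z/p^m,F)$ for all $m$, by obstruction theory. Conversely, the condition on $F$ passes to its iterated loop spaces, so it suffices to show that $\pi_1F$ has no $p$-torsion. As $\Z_p$ has cohomological dimension one, every continuous homomorphism $\Z_p\to\pi_1F$ lifts through the Postnikov tower to a point of $\cL_pF$. This point is homotopic to a constant loop, so the homomorphism is trivial.

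By Smith normal form, each $\lambda_p$ is a finite sum of isomorphisms and maps of these three kinds. It fails to be injective exactly when a summand of kind (1) or (2) occurs. It fails to be bijective exactly when a summand of any of the three kinds occurs. Each summand is a retract of $\lambda$. Since $0\to P\to0$ is the identity, a map away from $p$ has $p'$-fibers. This proves necessity.

For sufficiency, discard the primes which do not divide the order of any homotopy group of $X$ or $Y$. This does not change $\kappa_{\lambda,q}$, and leaves a finite sum of maps in $W$.
\end{proof}

\subsection{Mapping spaces}\label{ssec:proofB}

Suppose that $\alpha=\id\oplus\lambda$ is split over $B$, with tempered theories $R\to R'$, and let $q\colon Y\to T$ be a map of $\pi$-finite spaces with $T=\B H\in\Glo$. Since $\cL^\Lambda T\simeq\Hom(\widehat\Lambda,H)\times T$, each component $\gamma'$ of $\cL^{\Lambda'}T$ maps by an equivalence to a component $\gamma$ of $\cL^\Lambda T$. Theorem~\ref{thm:lurie}(3) gives corresponding idempotents $e_{\gamma'}$ and $e_\gamma$, and equivalences
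\begin{equation}\label{eq:comp}
e_\gamma R(T)\xrightarrow{\ \simeq\ }e_{\gamma'}R'(T).
\end{equation}
The part of $\kappa_{\lambda,q}$ lying over $\gamma'$ is the map $(\cL^{\Lambda'}Y)_{\gamma'}\to(\cL^\Lambda Y)_\gamma$. Consequently \eqref{eq:bc} is obtained by applying $B_{\G_0}$ to $\kappa_{\lambda,q}$.

\begin{proof}[Proof of Theorem~\ref{thm:B}]
We must show that the space of lifts of $\alpha$ is contractible if $\cQ\subset\cQ_\alpha$, and is empty otherwise.

Suppose that $\cQ\subset\cQ_\alpha$. By Proposition~\ref{prop:glue}, it suffices to show that \eqref{eq:bc} is an equivalence for $q\colon Y\to T$ in $\cQ_\alpha$. By Theorem~\ref{thm:lurie}(2), we may assume that $A=A'$, and then by Lemma~\ref{lem:split} that $\alpha$ is split. Now $\kappa_{\lambda,q}$ is an equivalence by Proposition~\ref{prop:colat}, and the claim follows from the discussion above.

Suppose conversely that $\alpha$ lifts. Let $B$ be an $A'$-algebra over which $\alpha$ is split, and let $\alpha^*\colon R\to R'$ be the resulting map of tempered theories over $B$. Cartesian morphisms lift by the first part. So Theorem~\ref{thm:lurie}(2) shows that $\alpha^*$ commutes up to homotopy with $q_!$, for every map $q\colon Y\to X$ of $\pi$-finite spaces in $\cQ$.

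We claim that $\kappa_{\lambda,q}$ is surjective on $\pi_0$. Every point of $\cL^{\Lambda'}X$ comes from some $T\to X$, so we may assume that $X=T$. Suppose that a component $c$ of $(\cL^\Lambda Y)_\gamma$ is missed by $(\cL^{\Lambda'}Y)_{\gamma'}$. Its idempotent $e_c\in\pi_0R(Y)$ then satisfies $e_{\gamma'}\alpha^*(e_c)=0$. For $u\in e_c\pi_0R(Y)$ we get
\[
e_{\gamma'}\alpha^*(q_!u)=q_!(e_{\gamma'}\alpha^*u)=0.
\]
Since $q_!u\in e_\gamma\pi_0R(T)$, it follows from \eqref{eq:comp} that $q_!u=0$.

Choose $g\colon T'\to Y$ with $T'\in\Glo$ such that $\cL^\Lambda g$ meets $c$. Then $g^*e_c\neq0$. Using the $\pi$-refinement of $R$, we find for every $v\in\pi_0R(T')$ that
\[
\int_{T'}g^*(e_c)\,v=\int_Tq_!(e_c\,g_!v)=0.
\]
This contradicts Lemma~\ref{lem:frob} and proves the claim.

By left exactness, the diagonal of $\kappa_{\lambda,q}$ is $\kappa_{\lambda,\Delta_q}$. As $\cQ$ is closed under diagonals, induction on the truncation level of $q$ shows that $\kappa_{\lambda,q}$ is a monomorphism, hence an equivalence. Letting $B$ vary, Proposition~\ref{prop:colat} and Lemma~\ref{lem:split} give $q\in\cQ_\alpha$. Both classes are local, so $\cQ\subset\cQ_\alpha$.
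\end{proof}

\section{Ambidexterity implies orientation}\label{sec:conv}

Our goal in this section is Theorem~\ref{thm:A}(2). Fix a prime $p$, a preoriented $\bP$-divisible group $\G$ over $A$, and a $\cG$-refinement $E$ of $R=A_\G$. In \S\ref{ssec:wreath} we study wreath products, and in \S\ref{ssec:charp} we deduce that $A$ cannot have characteristic $p$. This gives a completion theorem in \S\ref{ssec:AS}, and the orientation in \S\ref{ssec:cx}.

Write $\cC(X)=\Mod_E(X)$ and $\cC=\cC(*)$. The category $\cC(X)$ is $R(X)$-linear. For $M\in\cC$, put $\pi_0M=\pi_0M(*)$. Lemma~\ref{lem:frob} has two consequences:
\begin{itemize}
\item evaluation at the point is a conservative functor $\cC\to\Mod_A$;
\item every $E'\in\CAlg(\cC)$ is a $\cG$-refinement of the tempered theory of the base change of $\G$ to $E'(*)$.
\end{itemize}
The second allows us to apply any result proved for $E$ to $E'$. Evaluation preserves limits and commutes with tensoring by perfect $A$-modules. We do not assume that it preserves colimits, so all colimits below are formed in $\cC$ or $\cC(X)$.

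\subsection{Geometric fixed points of wreath products}\label{ssec:wreath}

Let $C=C_p$, with generator $\sigma$. Put $O=R(\B C)$, and let $I\subset\pi_0O$ be the augmentation ideal. Consider the maps
\[
e\colon*\to\B C,\qquad j\colon BC\to\B C,\qquad r\colon\B C\to*.
\]
The map $j$ is the inclusion of the image of $e$, and $\cC(BC)=\Fun(BC,\cC)$. The cofiber $\widetilde\one$ of $j_!\one\to\one$ is an idempotent algebra in $\cC(\B C)$ which annihilates the image of $j_!$. Define lax symmetric monoidal functors $\cC(\B C)\to\cC$ by
\[
\Phi(M)=r_*(\widetilde\one\otimes M),\qquad\Theta(M)=\Phi(j_*j^*M).
\]
There is a lax symmetric monoidal transformation $\Phi(-)\to\Theta(-)$. We abbreviate $\Phi=\Phi(\one)$ and $\Theta=\Theta(\one)$; these are commutative $O$-algebras in $\cC$.

Since $r_*\simeq r_!$, the functor $\Phi(-)$ preserves colimits, and there is a cofiber sequence
\[
(j^*M)_{hC}\to(j^*M)^{hC}\to\Theta(M).
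\]
Since $e_*\simeq e_!$, the cofiber vanishes when $j^*M$ is induced. The first map is therefore the assembly map, that is, the norm, and $\Theta(M)$ is the Tate construction of $j^*M$ in $\cC$; compare \cite[\S I.4]{NS}.

\begin{prop}\label{prop:tate}
The ideal $I$ generates the unit ideal of $\pi_0\Theta$.
\end{prop}

We need some preparation. For $f\colon Y\to\B C$, put $W(Y)=f_!\one$ and $V(Y)=f_*\one$. The functor $W$ preserves colimits in $Y$. If $f\in\cG$, then ambidexterity and the projection formula show that $W(Y)$ is dualizable, with dual $V(Y)\simeq W(Y)$. If $T\to\B C$ in $\Glo$ is surjective on $\pi_1$, then
\begin{equation}\label{eq:VT}
V(T)\simeq R(T)\otimes_O\one,
\end{equation}
naturally in $T$. Indeed, $R(T)$ is finite projective over $O$, and both sides take the value $R(T\times_{\B C}T')$ at $T'\to\B C$.

\begin{lemma}
The functor $\Phi(-)\colon\cC(\B C)\to\Mod_\Phi(\cC)$ is symmetric monoidal.
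\end{lemma}
\begin{proof}
Both sides of $\Phi(M)\otimes_\Phi\Phi(N)\to\Phi(M\otimes N)$ preserve colimits in $M$. So we may take $M=W(T)$ with $T\in\Glo$. If $T\to\B C$ is trivial on $\pi_1$, then both sides vanish. Otherwise, \eqref{eq:VT} shows that $M$ is a retract of a finite sum of units.
\end{proof}

Thus $\Xi=\Theta\otimes_\Phi\Phi(-)$ is a colimit preserving symmetric monoidal functor $\cC(\B C)\to\Mod_\Theta(\cC)$, with a lax symmetric monoidal transformation $\Xi\to\Theta(-)$. For a finite abelian group $H$, let $Y_H=\B(H\wr C)$, regarded as a space over $\B C$.

\begin{lemma}\label{lem:surj}
An inclusion $H\subset H'$ induces a split surjection $\Xi V(Y_{H'})\to\Xi V(Y_H)$.
\end{lemma}
\begin{proof}
The fiber of $Y_H\to\B C$ is $(\B H)^p$. So, naturally in $H$,
\[
j^*V(Y_H)\simeq R(\B H)^{\otimes_Ap}\otimes_A\one,
\]
with the cyclic permutation action. As $R(\B H)$ is finite projective over $A$, this is a retract of a permutation object $\one[Z]$ for a finite $C$-set $Z$.

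The dualizable objects $M\in\cC(\B C)$ for which $j^*M$ is such a retract are closed under tensor products and duals. On them, $\Theta(-)$ is symmetric monoidal as a functor to $\Theta$-modules, because $\one[Z]$ is a sum of units and induced objects. A symmetric monoidal transformation between symmetric monoidal functors is invertible on dualizable objects. Hence
\[
\Xi V(Y_H)\simeq\Theta(V(Y_H))\simeq\bigl(R(\B H)^{\otimes_Ap}\otimes_A\one\bigr)^{tC}.
\]
The right side is a functor of the $A$-module $R(\B H)$. The map $R(\B H')\to R(\B H)$ is a surjection of finite projective modules, so it has a section.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:tate}]
Let $Y=Y_{C_p}$, and let $s\colon C_p\wr C\to C_p$ be the homomorphism which adds the coordinates in the base group. Let $K\subset C_p\wr C$ be an abelian subgroup surjecting onto $C$. Its intersection with the base group is fixed by $\sigma$, hence diagonal, hence killed by $s$. So on $K$, the map $s$ is $a$ times the projection to $C\cong C_p$, for a unique $a\in\Fp$.

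Put $U=Y\times_{\B C}BC$. Let $U_a\subset Y$ be the subpresheaf of those maps $T\to Y$ which factor through $U$, or whose image on $\pi_1$ is such a subgroup $K$ with invariant $a$. The $U_a$ cover $Y$, and any two meet in $U$. Since $\Xi W(U)=0$, we obtain
\[
\Xi W(Y)\simeq\bigoplus_{a\in\Fp}\Xi W(U_a).
\]
Define $\epsilon\colon\Xi W(Y)\to\Theta$ to be the map induced by $U_0\to\B C$ on the summand $a=0$, and zero on the others. By duality, $\epsilon$ is an element of $\pi_0\Xi V(Y)$.

For $a=0,1$, define homomorphisms over $C$ by
\[
\begin{aligned}
u_a&\colon C_{p^2}\to C_p\wr C,&1&\mapsto(a,0,\dots,0;\sigma),\\
v_a&\colon C_{p^2}\to C_{p^2}\times C,&1&\mapsto(a,\sigma).
\end{aligned}
\]
The map $\B u_a$ factors through $U_a$. Therefore $u_0^*\epsilon=1$ and $u_1^*\epsilon=0$ in
\[
\pi_0\Xi V(\B C_{p^2})=\pi_0R(\B C_{p^2})\otimes_{\pi_0O}\pi_0\Theta.
\]

Let $\iota\colon C_p\wr C\to C_{p^2}\wr C$ be induced by $1\mapsto p$, and let $\delta\colon C_{p^2}\times C\to C_{p^2}\wr C$ be the diagonal. The elements
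\[
\iota u_a(1)=(pa,0,\dots,0;\sigma),\qquad\delta v_a(1)=(a,\dots,a;\sigma)
\]
have the same coordinate sum, so are conjugate under the base group. Thus $\iota u_a$ and $\delta v_a$ are homotopic over $\B C$. By Lemma~\ref{lem:surj}, we can write $\epsilon=\iota^*\tilde\epsilon$. The element
\[
\epsilon'=\delta^*\tilde\epsilon\in\pi_0R(\B(C_{p^2}\times C))\otimes_{\pi_0O}\pi_0\Theta
\]
then satisfies $v_0^*\epsilon'=1$ and $v_1^*\epsilon'=0$. But $v_0^*$ and $v_1^*$ agree after composition with the augmentation $\pi_0R(\B C_{p^2})\to\pi_0A$. So $1=0$ in $\pi_0A\otimes_{\pi_0O}\pi_0\Theta=\pi_0\Theta/I\pi_0\Theta$.
\end{proof}

\subsection{Vanishing in characteristic \texorpdfstring{$p$}{p}}\label{ssec:charp}

\begin{prop}\label{prop:charp}
If $p=0$ in $\pi_0A$, then $E=0$.
\end{prop}
\begin{proof}
By the Hopkins--Mahowald theorem (see \cite[\S4]{MNN}), the unit of $A$ extends over $\Fp$. So $E$ is a retract of $E\otimes\Fp$ in $\cC$, and we may assume that $A$ is an $\mathbf{E}_\infty$-$\Fp$-algebra. The norm $\one_{hC}\to\one^{hC}$ then factors as
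\[
\one\otimes_{\Fp}(\Fp)_{hC}\to\one\otimes_{\Fp}\Fp^{hC}\to\one^{hC}.
\]
The first map is null, since the norm of $\Fp$ is zero on homotopy groups. Hence $A^0(BC)\to\pi_0\Theta$ is split injective as a map of $\pi_0A$-modules.

Suppose that $\mathfrak m\subset\pi_0A$ is a maximal ideal, and consider the ring maps
\[
\pi_0O/\mathfrak m\to A^0(BC)/\mathfrak m\hookrightarrow\pi_0\Theta/\mathfrak m.
\]
The first ring is finite dimensional over a field. So a large power of $I$ is generated there by an idempotent $z$, whose augmentation is $0$. By Proposition~\ref{prop:tate}, $z$ maps to $1$ in the third ring, hence in the second. The augmentation factors through the second ring, so $z$ has augmentation $1$. This contradiction shows that $A=0$.
\end{proof}

\subsection{The completion theorem}\label{ssec:AS}

Suppose that $A$ is $p$-complete. Let $\widehat\G$ be the identity component of $\G_{(p)}$ \cite[Th.2.0.8]{EC2}. Write $\Oh$ for its ring of functions, $J\subset\pi_0\Oh$ for the augmentation ideal, and $\omega=J/J^2$. The preorientation induces a map
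\[
\theta\colon\Oh\to A^{BS^1}
\]
commuting with multiplication by $p$ on both sides \cite[\S2.2]{EC3}. Restricting to $S^2\subset BS^1$ gives the Bott map $\beta\colon\omega\otimes_{\pi_0A}A\to\Sigma^{-2}A$. The group $\G$ is \emph{oriented at $p$} if $\beta$ is an equivalence, which forces $\omega$ to have rank one. A preoriented $\bP$-divisible group over any ring is oriented when this holds over its $p$-completion for every $p$.

For the rest of this subsection, assume that $\omega$ is free. Then $\pi_*\Oh=\pi_*A[[x_1,\dots,x_d]]$, and $A$ is the Koszul complex $\Oh/(x_1,\dots,x_d)$. Put
\[
O_k=R(\B C_{p^k}),\qquad\Oh_k=\Oh\otimes_{[p^k],\Oh}A,
\]
and let $I_k\subset\pi_0O_k$ be the augmentation ideal. It is finitely generated.

These objects are defined over $\tau_{\geq0}A$. On truncated connective algebras in which $p$ is nilpotent, $\widehat\G[p^k]$ is the subfunctor of $\G[p^k]$ of points at which $I_k$ is nilpotent, by the defining property of $\widehat\G$. Completed base change to $A$ gives the following standard facts.
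\begin{enumerate}
\item[(a)] There are compatible maps $O_k\to\Oh_k$ exhibiting $\Oh_k$ as the $(p,I_k)$-completion of $O_k$.
\item[(b)] The image of $\pi_0O_k$ in $\pi_0\Oh_k$ lies in the image of $\pi_0\Oh$, and $I_k$ and $J$ generate the same ideal of $\pi_0\Oh_k$.
\item[(c)] The Atiyah--Segal map $O_k\to A^{BC_{p^k}}$ factors through the map $\Oh_k\to A^{BC_{p^k}}$ induced by $\theta$.
\end{enumerate}

Let $t=e_!(1)\in\pi_0O$. Its augmentation is $p$ by the double coset formula. By (b), we may choose $u\in\pi_0\Oh$ with the same image as $t$ in $\pi_0\Oh_1$. Then $u\equiv p$ modulo $J$.

\begin{prop}\label{prop:AS}
The maps $\Oh_k\to A^{BC_{p^k}}$ and $\theta$ are equivalences.
\end{prop}
\begin{proof}
We begin with $k=1$. Consider the $\mathbf{E}_\infty$-$O$-algebra
\[
D=\Oh_1\otimes_{\Oh}A=\Oh_1/(x_1,\dots,x_d),
\]
in which $t=u=p$. As an endomorphism of $\one\in\cC(\B C)$, the class $t$ factors through $e_!\one$, so $t=0$ in $\pi_0\Phi$. Thus $p=0$ in the commutative algebra $D\otimes_O\Phi$ of $\cC$. By Proposition~\ref{prop:charp}, this algebra vanishes.

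Let $K$ be the Koszul complex over $O$ on a finite set of generators of $(p,I)$. By (a) and (b), $K\simeq K\otimes_O\Oh_1$ is an $\Oh_1$-module on which each $x_i$ acts nilpotently. So $K$ lies in the thick subcategory generated by $K\otimes_OD$, and therefore $K\otimes_O\Phi=0$. The fiber of $r_*\one\to r_*j_*\one$ is the $\Phi$-module $r_*\iHom(\widetilde\one,\one)$, so it too is annihilated by $K$. Evaluating at the point, we find that $O\to A^{BC}$ is a $(p,I)$-adic equivalence.

For $1\leq i\leq k$, the map $O_i\to O_{i-1}^{hC}$ is the base change of $O\to A^{BC}$ along the finite projective algebra $O\to O_i$. As $I_k$ maps onto $I_i$, which contains the image of $I$, it is a $(p,I_k)$-adic equivalence of $O_k$-modules. Such equivalences are closed under limits. The Atiyah--Segal map for $C_{p^k}$ is the composite of the maps
\[
O_i^{h(C_{p^k}/C_{p^i})}\to O_{i-1}^{h(C_{p^k}/C_{p^{i-1}})},
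\]
so it is a $(p,I_k)$-adic equivalence. Its target is a limit of copies of $A$, hence $(p,I_k)$-complete. The first assertion now follows from (a) and (c).

Since $A$ is $p$-complete, $A^{BS^1}\simeq\lim_kA^{BC_{p^k}}$. It remains to see that $\Oh\to\lim_k\Oh_k$ is an equivalence. Both sides are $J$-complete, so we may check this after applying $-\otimes_{\Oh}A$, which preserves limits. The tower becomes $A\otimes_{\Oh}A$ with transition maps induced by $[p]$. This ring is a free $A$-module on the products of distinct classes $\gamma_1,\dots,\gamma_d$ in degree one, where $\gamma_i$ is the suspension of $x_i$. Suspension annihilates $J^2$, so $[p]^*\gamma_i=p\gamma_i$. By $p$-completeness, the limit is $A$.
\end{proof}

\subsection{Complex orientability}\label{ssec:cx}

The last ingredient is nonequivariant. The relation between the circle transfer and complex orientations which it uses is well known; see for example \cite[\S2.3]{DR}.

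\begin{lemma}\label{lem:cx}
Let $A$ be a $p$-complete $\mathbf{E}_\infty$ ring. Suppose that the transfer of $1$ along $*\to BC_p$ is the restriction of a class $w\in A^0(BS^1)$. Then $A$ is complex orientable.
\end{lemma}
\begin{proof}
Let $\xi$ be the tautological line bundle on $BS^1$, and let $\tau\in A^{-1}(BS^1)$ be the transfer of $1$ along its circle bundle $S(\xi)\to BS^1$. This bundle factors as the $p$-fold covering $S(\xi)\to S(\xi^p)\simeq BC_p$, followed by the circle bundle of $\xi^p=[p]^*\xi$. Transitivity, Frobenius reciprocity, and base change for transfers give
\[
\tau=w\cdot[p]^*\tau.
\]
Put $\tau_k=[p^k]^*\tau$ and $w_k=[p^k]^*w$, so that $\tau_k=w_k\tau_{k+1}$. Then $(\tau_k)$ lies in the inverse limit of the first homotopy groups of the tower
\[
\cdots\xrightarrow{w_2}A^{BS^1}\xrightarrow{w_1}A^{BS^1}\xrightarrow{w_0}A^{BS^1}.
\]
This is obtained by taking homotopy fixed points of a tower of Borel $S^1$-spectra, whose underlying tower is multiplication by $p$ on $A$. Its limit vanishes by $p$-completeness. The Milnor sequence gives $\tau=0$.

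Tensor the cofiber sequence $S^1_+\to S^0\to S^\xi$ with $A$ and take homotopy fixed points. This yields the long cofiber sequence
\[
\Sigma A\xrightarrow{\tau}A^{BS^1}\to(A\otimes S^\xi)^{hS^1}\to\Sigma^2A,
\]
in which the last map forgets the action, up to sign. As $\tau=0$, the generator of $\Sigma^2A$ lifts. The lift is an equivariant equivalence $\Sigma^2A\simeq A\otimes S^\xi$, whose inverse is a Thom class for $\xi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}(2)]
A $\cQ$-refinement restricts to a $\cG$-refinement $E$. We show that $\G$ is oriented at each prime $p$. Replacing $E$ by its $p$-completion in $\cC$, we may assume that $A$ is $p$-complete.

Suppose first that $\omega$ is free. The map $O\to A^{BC}$ is the Borel completion map on the fixed points of the genuine $C$-spectrum underlying $E$. It therefore sends $t$ to the usual transfer of $1$. By (c), Lemma~\ref{lem:cx} applies with $w=\theta(u)$, and $A$ is complex orientable. By Proposition~\ref{prop:AS}, $\theta$ induces an isomorphism of augmented graded rings
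\[
\pi_*A[[x_1,\dots,x_d]]\cong\pi_*A[[y]],\qquad|y|=-2.
\]
On indecomposables this is the Bott map, which is thus an equivalence.

In general, the cofiber $Z$ of the Bott map is a perfect $A$-module whose formation commutes with base change between $p$-complete rings. Choose finitely many $a_i\in\pi_0A$ generating the unit ideal such that each $\omega[a_i^{-1}]$ is free. Form $E_i=E[a_i^{-1}]^\wedge_p$ in $\cC$. The previous case applies to $E_i$, and shows that $Z\otimes_AE_i$ vanishes at the point. So it vanishes in $\cC$. Hence $Z/p\otimes_AE[a_i^{-1}]=0$ for all $i$, and therefore $Z/p\otimes_AE=0$. Evaluating at the point gives $Z/p=0$, and $Z=0$ by $p$-completeness.
\end{proof}

\begin{proof}[Proof of Corollaries~\ref{cor:C} and~\ref{cor:D}]
Consider the full subcategory of $\CAlg(\Sp^\gl_\cQ)$ on those $E$ for which $\sU E$ is the tempered theory of an oriented $\bP$-divisible group. By Theorems~\ref{thm:A}(1) and~\ref{thm:B}, $\sU$ is an equivalence from it to $(\PDiv_{\cQ,\mathrm{aff}})^\op$. Its inverse is the required fully faithful functor.

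If $H\mapsto\Spec E(\B\widehat H)$ is a $\bP$-divisible group, then $\sU E$ is a preorientation of it \cite[Th.3.5.5]{EC3}. When $\cG\subset\cQ$, this is an orientation by Theorem~\ref{thm:A}(2). This identifies the essential image.

Since $\sU$ is conservative and preserves limits, flat descent for $\ul A_\G$ follows from flat descent for the finite projective $A$-modules $A_\G(T)$. The condition $\cQ\subset\cQ_\alpha$ is stable under base change and flat local. So the functor extends to stacks by descent, as in \cite[\S4.6]{BDL}.

Finally, an oriented $\bP$-divisible group over $\mathsf M$ gives a diagram in $\PDiv_{\cQ,\mathrm{aff}}$, indexed by the affines over $\mathsf M$. By the equivalence above, this diagram has a contractible space of lifts, and each lift is a sheaf. If $\G$ is not oriented, then it is not oriented over some affine, where Theorem~\ref{thm:A}(2) applies.
\end{proof}

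\begin{thebibliography}{MNN15}
\addcontentsline{toc}{section}{References}

\bibitem[And95]{Ando} M.~Ando, \emph{Isogenies of formal group laws and power operations in the cohomology theories $E_n$}, Duke Math. J. 79 (1995).

\bibitem[BDL26]{BDL} W.~Balderrama, J.~M.~Davies, and S.~Linskens, \emph{Ambidextrous global spectra and tempered cohomology}, arXiv preprint, March 2026.

\bibitem[BM24]{BM} S.~Ben-Moshe, \emph{Higher semiadditivity in transchromatic homotopy theory}, arXiv:2411.00968.

\bibitem[CLL24]{CLL} B.~Cnossen, T.~Lenz, and S.~Linskens, \emph{Parametrized (higher) semiadditivity and the universality of spans}, arXiv:2403.07676.

\bibitem[CSY22]{CSY} S.~Carmeli, T.~M.~Schlank, and L.~Yanovski, \emph{Ambidexterity in chromatic homotopy theory}, Invent. Math. 228 (2022).

\bibitem[DR25]{DR} S.~K.~Devalapurkar and A.~Raksit, \emph{$\mathrm{THH}(\Z)$ and the image of $J$}, arXiv:2505.02218.

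\bibitem[GLP24]{GLP} D.~Gepner, S.~Linskens, and L.~Pol, \emph{Global 2-rings and genuine refinements}, arXiv:2407.05124.

\bibitem[HL13]{HL} M.~Hopkins and J.~Lurie, \emph{Ambidexterity in $K(n)$-local stable homotopy theory}, preprint, 2013.

\bibitem[KP26]{KP} N.~Konovalov and A.~Prikhodko, \emph{Local coefficients for genuine equivariant cohomology I}, arXiv:2609.23749.

\bibitem[Len22]{Lenz} T.~Lenz, \emph{Global homotopy theory via spectral Mackey functors}, arXiv:2202.07272.

\bibitem[LMN26]{LMN} S.~Linskens, L.~Meier, and F.~Neugebauer, \emph{Classifying equivariant cohomology theories via spectral algebraic geometry}, arXiv:2612.04143.

\bibitem[Lur17]{HA} J.~Lurie, \emph{Higher algebra}, 2017.

\bibitem[Lur18]{EC2} J.~Lurie, \emph{Elliptic cohomology II: Orientations}, preprint, 2018.

\bibitem[Lur19]{EC3} J.~Lurie, \emph{Elliptic cohomology III: Tempered cohomology}, preprint, 2019.

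\bibitem[MNN15]{MNN} A.~Mathew, N.~Naumann, and J.~Noel, \emph{On a nilpotence conjecture of J.~P.~May}, J. Topol. 8 (2015).

\bibitem[NS18]{NS} T.~Nikolaus and P.~Scholze, \emph{On topological cyclic homology}, Acta Math. 221 (2018).

\bibitem[Str98]{Str} N.~P.~Strickland, \emph{Morava $E$-theory of symmetric groups}, Topology 37 (1998).

\end{thebibliography}
\end{document}
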